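# Amoebas of finite volume and algebraicity: a counterexample and a generic criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madani and Nisse stated that a generic $k$-dimensional analytic subvariety of $(\mathbb C^*)^n$, $n\ge 2k$, is algebraic if and only if its amoeba has finite volume. We show that, with their notion of genericity, this is false for every $k\geq1$ and $n\ge2k$. We then prove that the equivalence does hold in generic linear coordinates, and that an explicit finite list of coordinate systems suffices. We also prove a version for all closed analytic subsets of the torus, with no restriction on $n$. For plane curves we determine exactly the maximal sets of exceptional coordinate systems.

## 1. Introduction

Let $\operatorname{Log}z=(\log|z_1|,\dots,\log|z_n|)$. Let $W$ be a closed analytic subset of $\mathbb C^n$ or $(\mathbb C^*)^n$ of pure dimension $k\ge1$. Its *amoeba* is $\mathcal A(W)=\operatorname{Log}(W\cap(\mathbb C^*)^n)$. We write $\operatorname{vol}\mathcal A(W)$ for the $2k$-dimensional Hausdorff measure $\mathcal H^{2k}(\mathcal A(W))$, without multiplicities. We call $W$ *transcendental* if it is not algebraic.

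For a smooth map $h$ from a real $2k$-manifold to $\mathbb R^m$, define the density
$$J(h)=\Big(\sum_{i_1<\dots<i_{2k}}|dh_{i_1}\wedge\dots\wedge dh_{i_{2k}}|^2\Big)^{1/2}.$$
The volume with multiplicities is $\operatorname{mvol}(W)=\int J(\operatorname{Log})$, the integral being over $W_{\rm reg}\cap(\mathbb C^*)^n$. By the area formula, $\operatorname{vol}\mathcal A(W)\le\operatorname{mvol}(W)$.

### Previous results

Amoebas of algebraic varieties have finite volume. This is due to Passare and Rullgård [PR] for plane curves and to Madani and Nisse [MN1] for $n\ge2k$. Explicit bounds are given by Mikhalkin [Mi] and Nisse [N2].

The strongest converse in the literature that I know of is the main theorem of [MN2]:

> **(MN)** Let $V=W\cap(\mathbb C^*)^n$, with $W$ analytic in $\mathbb C^n$, be generic of dimension $k\le n/2$. Then $V$ is algebraic if and only if $\operatorname{vol}\mathcal A(V)<\infty$.

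In the proof of [MN2, Lemma 4.3], "generic" is explained as not lying in a smaller torus. The formal definition in [MNN, Definition 3.1] is that $V$ has finitely many components and $\operatorname{Log}$ has maximal rank on a dense open subset of each. Statement (MN) is repeated in [MNN] and is quoted as established in [N2] (November 2026). The papers [MNN] and [N1] also give algebraicity criteria of a different kind, in terms of logarithmic limit sets.

### New results

First, (MN) is false.

**Theorem A.** *Let $k\ge1$, $n\ge2k$ and $\varepsilon>0$. There is a connected closed complex submanifold $W\subset\mathbb C^n$ of dimension $k$, defined by $n-k$ entire functions, such that:*

1. *$W$ is Zariski dense in $\mathbb C^n$;*
2. *$\operatorname{Log}$ has rank $2k$ on a dense open subset of $W$;*
3. *$\operatorname{vol}\mathcal A(W)\le\operatorname{mvol}(W)<\varepsilon$.*

Our main result is that the equivalence becomes true when the *coordinates* are generic. For $W\subset\mathbb C^n$, let $\mathcal E(W)$ be the set of $g\in GL_n(\mathbb C)$ such that no component of $gW$ lies in a coordinate hyperplane and $\operatorname{vol}\mathcal A(gW)<\infty$.

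**Theorem B.** *Let $W\subset\mathbb C^n$ be a transcendental closed analytic set of pure dimension $k$, with $1\le k\le n/2$. There are $\mathbb R$-linearly independent Hermitian matrices $H_1,\dots,H_{2k}$ such that, for every $g\in\mathcal E(W)$, the diagonals of $gH_1g^*,\dots,gH_{2k}g^*$ are linearly dependent in $\mathbb R^n$. In particular, $\mathcal E(W)$ lies in a real algebraic set of codimension at least $n-2k+1$.*

No assumption is made on the growth of $W$, on its number of components, or on the rank or fibres of $\operatorname{Log}$.

**Corollary.** *Let $W\subset\mathbb C^n$ be an irreducible closed analytic set of dimension $k$, $1\le k\le n/2$, lying in no linear hyperplane. The following are equivalent.*

1. *$W$ is algebraic.*
2. *$\operatorname{vol}\mathcal A(gW)<\infty$ for a real-Zariski dense set of $g$, for instance a set of positive measure.*
3. *$\operatorname{vol}\mathcal A(gW)<\infty$ for each of the finitely many Vandermonde matrices $g=(a_p^{\,q-1})_{1\le p,q\le n}$ with distinct nodes $a_p\in\{x+iy: x,y=0,1,\dots,2n-2\}$.*

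The next theorem requires neither that $n\ge2k$ nor that $V$ extend to $\mathbb C^n$. Let $\omega_{FS}$ be the Fubini–Study form of $\mathbb P^n$. For an $s$-tuple $L$ of affine functions on $\mathbb C^n$, put
$$V_L=\{(z,L(z)):z\in V\}\cap(\mathbb C^*)^{n+s}.$$

**Theorem C.** *Let $V\subset(\mathbb C^*)^n$ be a closed analytic set of pure dimension $k\ge1$.*

*(a) $V$ is algebraic if and only if $\operatorname{vol}\mathcal A(V)<\infty$ and, for some $c>0$, the inequality $J(\operatorname{Log})\ge c\,\omega_{FS}^k$ holds on $V_{\rm reg}$ outside a set of finite Fubini–Study volume.*

*(b) Suppose $V$ is transcendental. Consider $k$-tuples $L$ of affine functions, none vanishing identically on a component of $V$. Those with $\operatorname{vol}\mathcal A(V_L)<\infty$ lie in a proper real algebraic subset of the space of $k$-tuples.*

*(c) The number $k$ in (b) is optimal. There is a transcendental $V\subset(\mathbb C^*)^{k+1}$ of dimension $k$ with $\operatorname{vol}\mathcal A(V_L)<\infty$ for every $(k-1)$-tuple $L$.*

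For plane curves we obtain a sharp form of Theorem B. For a nonzero positive semidefinite Hermitian $2\times2$ matrix $H$, put
$$\mathcal G_H=\{g\in GL_2(\mathbb C): gHg^*\text{ is diagonal}\}.$$

**Theorem D.** *For every transcendental closed analytic curve $W\subset\mathbb C^2$ there is such an $H$ with $\mathcal E(W)\subset\mathcal G_H$. Conversely, for every such $H$ there is a smooth connected transcendental curve $W$ with $\mathcal E(W)=\mathcal G_H$.*

Taking $H=I$ gives a transcendental curve whose amoeba has finite area in every unitary coordinate system. So in Theorem B a generic unitary change of coordinates would not suffice, and "real algebraic" cannot be replaced by "complex algebraic". I do not know the optimal codimension in Theorem B for $n>2$.

### Tools

We write $d^c=i(\bar\partial-\partial)$ and abbreviate plurisubharmonic to psh. We use the following classical facts about analytic sets of pure dimension $k$ (see [Ch]).

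* **Lelong.** An analytic set has locally finite volume, and integration over it is a closed current.
* **Stoll [St].** If $W$ is closed analytic in $\mathbb C^n$ and $\mathcal H^{2k}(W\cap\{|z|<R\})=O(R^{2k})$, then $W$ is algebraic.
* **Bishop [Bi] and Chow.** A closed analytic subset of $(\mathbb C^*)^n$ of finite Fubini–Study volume is algebraic.

## 2. The counterexample

We first recall why algebraic amoebas have finite volume.

**Lemma 2.1** (cf. [MN2, §3], [Mi]). *If $W$ is algebraic, then $\operatorname{mvol}(W)<\infty$. If $F$ is a $2p$-tuple of affine functions on $\mathbb C^p$, then $\int J(\operatorname{Log}F)\le(2\pi)^{2p}$, the integral being over the set where none of them vanishes.*

*Proof.* Let $F$ be a $2p$-tuple of nonvanishing holomorphic functions of $p$ variables, and let $A$ be the complex Jacobian matrix of $\log F$. Up to the same constant, the Jacobians of $\operatorname{Log}F$ and $\operatorname{Arg}F$ are $\det[A\mid\bar A]$ and $\det[-iA\mid i\bar A]$. These are equal.

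Now apply the area formula to $\operatorname{Arg}F$. In the algebraic case, take for $F$ any $2k$ coordinates. Then $\operatorname{Arg}F$ is semialgebraic, so its fibres have a bounded number of isolated points. In the affine case the fibres are convex, so they have at most one isolated point. ∎

### Proof of Theorem A

**Step 1: estimates.** Fix $0<\delta\le1$. For integers $j\ge1$ put $\delta_j=\delta4^{-j}$ and
$$q_j(z)=\frac{z-j-\delta_j}{z-j},\qquad \kappa_j=\Big|\frac{q_j'}{q_j}\Big|=\frac{\delta_j}{|z-j|\,|z-j-\delta_j|}.$$
Put also $\kappa_0=1/|z|$. The discs $D_j=\{|z-j|<1/2\}$ are disjoint. Below, integrals are with respect to area and $C$ denotes absolute constants.

Off $D_j$ we have $\kappa_j\le2\delta_j|z-j|^{-2}\le8\delta_j$. The substitution $z=j+\delta_j\xi$ gives
$$\int_{D_j}\kappa_j\le C\delta_j\log(1/\delta_j)\le C\sqrt{\delta_j}.$$

On $D_j$ we have $\kappa_0\le2$. The integral $\int_{\mathbb C\setminus D_j}|z|^{-1}|z-j|^{-2}$ is bounded independently of $j$: the integrand is at most $4/|z|$ for $|z|<1/2$, and at most $|z|^{-3}+|z-j|^{-3}$ elsewhere. Hence $\int\kappa_0\kappa_j\le C\sqrt{\delta_j}$.

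For $1\le i<j$, split the plane into $D_i$, $D_j$ and the rest, and use Cauchy–Schwarz on the rest. This gives
$$\int\kappa_i\kappa_j\le C\big(\delta_j\sqrt{\delta_i}+\delta_i\sqrt{\delta_j}+\delta_i\delta_j\big)\le C\sqrt{\delta_i\delta_j}.$$
Therefore
$$\sum_{0\le i<j}\int_{\mathbb C}\kappa_i\kappa_j\le C\sqrt\delta. \tag{1}$$

**Step 2: curves in $\mathbb C^m$, $m\ge2$.** For $1\le r\le m-1$ let
$$S_r=\{2^rp^{\,m+1-r}:p\ge1\text{ odd}\}.$$
These sets are disjoint. Their exponents of convergence $\tau_r=1/(m+1-r)$ are strictly increasing and less than $1$. Put
$$f_r=\prod_{j\in S_r}q_j=c_r\frac{B_r}{A_r},\qquad A_r=\prod_{j\in S_r}\Big(1-\frac zj\Big),\qquad B_r=\prod_{j\in S_r}\Big(1-\frac z{j+\delta_j}\Big),$$
where $c_r\ne0$ is a constant. The entire functions $A_r,B_r$ have order $\tau_r$ and no common zero. So
$$\Gamma_m=\{(z,w)\in\mathbb C\times\mathbb C^{m-1}:A_r(z)w_r=c_rB_r(z)\text{ for all }r\}$$
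is the graph of $(f_1,\dots,f_{m-1})$ over $\mathbb C\setminus\bigcup S_r$. It is closed, smooth and connected.

For meromorphic $f,g$, the density $|d\log|f|\wedge d\log|g||$ is at most $|f'/f|\,|g'/g|$ times area. Since the $S_r$ are disjoint, (1) gives $\operatorname{mvol}(\Gamma_m)\le C\sqrt\delta$.

The Jacobian of $(\log|z|,\log|f_1|)$ is $\pm|z|^{-2}\operatorname{Im}(zf_1'/f_1)$, and $zf_1'/f_1$ is not constant. So $\operatorname{Log}$ has rank $2$ on a dense open subset of $\Gamma_m$.

We show by induction on $r$ that $z,f_1,\dots,f_r$ are algebraically independent. Otherwise there is a relation
$$\sum_{e=0}^Ep_e(z,f_1,\dots,f_{r-1})f_r^e=0$$
with $E\ge1$ and $R=p_E(z,f_1,\dots,f_{r-1})\not\equiv0$. At each point of $S_r$ the coefficients are holomorphic and $f_r$ has a pole. Hence $R$ vanishes on $S_r$. But $R$ is a quotient of entire functions of order less than $\tau_r$, so its zeros have exponent of convergence less than $\tau_r$. This is a contradiction. Thus $\Gamma_m$ is Zariski dense.

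**Step 3: products.** Take $W=(\Gamma_2)^{k-1}\times\Gamma_{n-2k+2}$. Properties 1 and 2 pass to products, and $\operatorname{mvol}$ is multiplicative. So $\operatorname{mvol}(W)\le(C\sqrt\delta)^k<\varepsilon$ for small $\delta$. ∎

**Remark.** By (1), the simpler curve
$$w=\prod_{j\ge1}\frac{z-j-4^{-j}}{z-j}$$
is already a counterexample to (MN). On each real interval $(j,j+4^{-j})$, the function $\log|w|$ takes every real value. So the logarithmic limit set of this curve contains a half-circle. The step of [MN2] that fails is therefore Lemma 4.1, which asserts that this set is finite when the area is finite.

## 3. From amoeba volume to projective volume

The hypothesis $\operatorname{vol}\mathcal A<\infty$ gives no bound on multiplicities, so the area formula cannot be used. Instead we construct a convex function with small gradient whose Hessian determinant is at least $1$ on a far part of the amoeba, and we pull it back to the variety.

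Comparing amoeba area with a real Monge–Ampère measure is an idea of [PR]. Our use of optimal transport is modelled on Serre's proof of compensated integrability [Se]. Lemma 3.3 is a smooth case of the Bedford–Taylor comparison principle [BT].

**Lemma 3.1.** *Let $E\subset\mathbb R^d$ be compact, with Lebesgue measure less than that of the ball $B_r$ of radius $r$ about $0$. There is a smooth convex $\varphi:\mathbb R^d\to\mathbb R$ with $|\varphi(x)|\le r|x|$ for all $x$ and $\det D^2\varphi\ge1$ on $E$.*

*Proof.* Choose a bounded open set $U\supset E$ with the same measure as $B_r$. By Brenier's theorem [Br], there is a convex function $\psi$ whose gradient pushes Lebesgue measure on $U$ to Lebesgue measure on $B_r$. Replace $\psi$ by the supremum of its tangent affine functions at the points of $U$ where $\nabla\psi\in B_r$. Then $\psi$ is $r$-Lipschitz on $\mathbb R^d$.

By McCann's Jacobian equation [Mc, Theorem 4.4], $\det D^2_{ac}\psi=1$ almost everywhere on $U$. Here $D^2_{ac}\psi$ is the absolutely continuous part of the distributional Hessian. The singular part is positive semidefinite.

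Let $\chi\ge0$ be a mollifier supported in a ball of radius less than $\operatorname{dist}(E,\partial U)$. Put $\varphi=\psi*\chi-(\psi*\chi)(0)$. Then $\varphi$ is smooth, convex and $r$-Lipschitz, and $D^2\varphi\ge(D^2_{ac}\psi)*\chi$. The function $\det^{1/d}$ is increasing and concave on positive semidefinite matrices. So Jensen's inequality gives $\det D^2\varphi\ge1$ on $E$. ∎

**Lemma 3.2.** *Let $h=(h_1,\dots,h_{2k})$ be pluriharmonic on a complex $k$-manifold, and let $\varphi$ be smooth and convex on $\mathbb R^{2k}$. Then $\varphi\circ h$ is psh and*
$$\big(dd^c(\varphi\circ h)\big)^k\ge\big(\det D^2\varphi(h)\big)^{1/2}J(h).$$

*Proof.* We have $\alpha:=dd^c(\varphi\circ h)=\sum\varphi_{ij}(h)\,dh_i\wedge d^ch_j$. At a given point, let $B$ be the positive semidefinite square root of $D^2\varphi(h)$. For every tangent vector $v$,
$$\alpha(v,iv)=|B\,dh(v)|^2+|B\,dh(iv)|^2\ge|B\,dh(v)|^2.$$
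The volume densities of the quadratic forms on the left and right are $\alpha^k/k!$ and $(\det B)J(h)$. ∎

**Lemma 3.3.** *Let $V$ be closed analytic of pure dimension $k$ in an open set $M\subset\mathbb C^n$. Let $a,b$ be smooth psh functions on $M$ with $V\cap\{a\le b\}$ compact. Then*
$$\int_{V\cap\{a<b\}}(dd^cb)^k\le\int_{V\cap\{a<b\}}(dd^ca)^k.$$

*Proof.* Given $\eta>0$, choose a smooth convex $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\eta,\infty)$. Put $v=a+\chi(b-a)$. Then
$$dd^cv=(1-\chi')\,dd^ca+\chi'\,dd^cb+\chi''\,d(b-a)\wedge d^c(b-a)\ge0.$$
The form $(dd^cv)^k-(dd^ca)^k$ vanishes on $\{a\ge b\}$. It is the differential of a form whose support meets $V$ in a compact set, so its integral over $V$ is zero. Hence
$$\int_{V\cap\{b-a>\eta\}}(dd^cb)^k\le\int_{V\cap\{a<b\}}(dd^cv)^k=\int_{V\cap\{a<b\}}(dd^ca)^k.$$
Let $\eta\to0$. ∎

We now fix the following data:

* a smooth psh function $\sigma$ on $\mathbb C^n$ with $\sigma-\log(1+|z|)$ bounded, and $\omega=dd^c\sigma$;
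* the complement $M$ of finitely many affine hyperplanes in $\mathbb C^n$;
* a closed analytic set $V\subset M$ of pure dimension $k$, with the measure $\mu=\omega^k|_{V_{\rm reg}}$.

Call a tuple $F$ of affine functions without zeros on $M$ *thin* if, for every $\eta>0$, there is a relatively open $K\subset V$ with
$$\mu(K)<\infty\qquad\text{and}\qquad\mathcal H^{2k}\big(\operatorname{Log}F(V\setminus K)\big)<\eta.$$

**Proposition 3.4.** *Let $F_1,\dots,F_N$ be thin and let $c>0$. Suppose that*
$$\sum_\nu J(\operatorname{Log}F_\nu)\ge c\,\omega^k$$
*on $V_{\rm reg}$ outside a set $X$ with $\mu(X)<\infty$. Then $\mu(V)<\infty$.*

*Proof.* Coordinate projections do not increase $\mathcal H^{2k}$, so subtuples of thin tuples are thin. Replacing each $F_\nu$ by all its subtuples of length $2k$, we may assume that each $h_\nu=\operatorname{Log}F_\nu$ maps to $\mathbb R^{2k}$.

*An exhaustion.* Let $\lambda_1,\dots,\lambda_q$ list the entries of all the $F_\nu$ together with equations of the removed hyperplanes. Adding a constant to $\sigma$, assume that $\sigma\ge0$ and $\sigma\ge\log|\lambda_i|$ for all $i$. Put
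$$\rho=\sigma+\sum_{i=1}^q(\sigma-\log|\lambda_i|).$$
Then $\rho\ge\sigma$ and $\rho\ge\big|\log|\lambda_i|\big|$ for all $i$. So the sublevel sets of $\rho$ in $M$ are compact, and
$$dd^c\rho=(q+1)\omega,\qquad |h_\nu|\le\sqrt{2k}\,\rho.$$

*Constants.* Choose $\varepsilon>0$ with $(2\varepsilon(q+1))^k\le c/2$, and put $r=\varepsilon/(N\sqrt{2k})$. By thinness, there is a relatively open $K\subset V$ with $\mu(K)<\infty$ such that every $h_\nu(V\setminus K)$ has measure less than that of $B_r\subset\mathbb R^{2k}$. Put $m_0=\mu(K\cup X)<\infty$.

*A small psh function.* Let $T>0$. Apply Lemma 3.1 to the compact sets $h_\nu\big((V\setminus K)\cap\{\rho\le3T\}\big)$, obtaining functions $\varphi_\nu$. The function $u=\sum_\nu\varphi_\nu\circ h_\nu$ is smooth and psh on $M$, and $|u|\le\varepsilon\rho$. By Lemma 3.2, on $V_{\rm reg}\cap\{\rho\le3T\}$ outside $K\cup X$ we have
$$(dd^cu)^k\ge\sum_\nu\big(dd^c(\varphi_\nu\circ h_\nu)\big)^k\ge\sum_\nu J(h_\nu)\ge c\,\omega^k. \tag{2}$$

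*Comparison.* Let $a=2\varepsilon\rho$, $b=u+3\varepsilon T$ and $\Omega=V\cap\{a<b\}$. Since $|u|\le\varepsilon\rho$,
$$\{\rho<T\}\subset\{a<b\}\subset\{a\le b\}\subset\{\rho\le3T\}.$$
In particular $\mu(\Omega)<\infty$. By (2) and Lemma 3.3,
$$c\,(\mu(\Omega)-m_0)\le\int_\Omega(dd^cu)^k\le(2\varepsilon(q+1))^k\mu(\Omega)\le\frac c2\,\mu(\Omega).$$
Thus $\mu(V\cap\{\rho<T\})\le\mu(\Omega)\le2m_0$. Since $m_0$ does not depend on $T$, we get $\mu(V)\le2m_0$. ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem B

Give the real vector space of Hermitian matrices the Hilbert–Schmidt norm. Let $\Delta_g(H)\in\mathbb R^n$ be the diagonal of $gHg^*$.

Suppose the first assertion is false. Then for every real $2k$-dimensional space $\Pi$ of Hermitian matrices there is $g\in\mathcal E(W)$ with $\Delta_g$ injective on $\Pi$. The Grassmannian of such $\Pi$ is compact. So there are $g_1,\dots,g_N\in\mathcal E(W)$ and $c_0>0$ such that
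$$\text{for every $\Pi$ there is $\nu$ with }\ |\Delta_{g_\nu}(H)|\ge c_0|H|\ \text{ for all }H\in\Pi. \tag{3}$$

Let $M=\bigcap_\nu g_\nu^{-1}(\mathbb C^*)^n$ and $V=W\cap M$. By the definition of $\mathcal E(W)$, the analytic set $W\setminus V$ has dimension less than $k$. Let $\sigma$ be a smooth psh function equal to $\log|z|$ for $|z|\ge1$.

Each tuple $F_\nu(z)=g_\nu z$ is thin. Indeed, $K=V\cap\{|z|<R\}$ has finite measure, and
$$\operatorname{Log}F_\nu(V\setminus K)\subset\mathcal A(g_\nu W)\cap\{|x|\ge\log R-C\}$$
for a constant $C$. The volume of the right side tends to $0$ as $R\to\infty$.

Let $z\in V_{\rm reg}$ with $|z|>1$. For $v\in T_zV$, let $v^\perp$ be the component of $v$ orthogonal to $\mathbb Cz$, and put
$$H_v=\frac{vz^*+zv^*}{2|z|^2}.$$
Direct computation gives
$$\omega(v,iv)=\frac{2|v^\perp|^2}{|z|^2}\le4|H_v|^2. \tag{4}$$
Also, for $g=g_\nu$,
$$d\log|(gz)_j|\,(v)=\operatorname{Re}\frac{(gv)_j}{(gz)_j}=\frac{|z|^2}{|(gz)_j|^2}\,\Delta_g(H_v)_j,\qquad\frac{|z|^2}{|(gz)_j|^2}\ge\|g\|^{-2}. \tag{5}$$

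Suppose that $\omega^k\ne0$ on $T_zV$. By (4), the real-linear map $v\mapsto H_v$ is then injective on $T_zV$. Apply (3) to its image. By (4) and (5), there is $\nu$ with
$$|d(\operatorname{Log}F_\nu)(v)|^2\ge c_1\,\omega(v,iv)\qquad\text{for all }v\in T_zV,$$
where $c_1>0$ does not depend on $z$. Comparing volume densities gives
$$\sum_\nu J(\operatorname{Log}F_\nu)\ge\frac{c_1^k}{k!}\,\omega^k$$
at $z$. This inequality is trivial where $\omega^k=0$.

Proposition 3.4, with $X=V\cap\{|z|\le1\}$, now gives $\int_W\omega^k<\infty$. By Stokes' theorem (the Lelong–Jensen formula), for $R>1$ the integral $\int_{W\cap\{|z|<R\}}\omega^k$ is a fixed positive multiple of $R^{-2k}\mathcal H^{2k}(W\cap\{|z|<R\})$. So $W$ is algebraic by Stoll's theorem. This contradiction proves the first assertion.

Let $\Pi$ be the span of $H_1,\dots,H_{2k}$. The set of $g$ for which $\Delta_g|_\Pi$ is not injective is real algebraic. For a fixed $H\ne0$, the equation $\Delta_g(H)=0$ confines each of the $n$ rows of $g$ to a proper real quadric. It therefore defines a set of codimension at least $n$. The class of $H$ ranges over a real projective space of dimension $2k-1$, so the union of these sets has codimension at least $n-2k+1$. ∎

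### Proof of the Corollary

By Lemma 2.1, condition 1 implies conditions 2 and 3. By Theorem B, condition 2 implies condition 1.

Finally, suppose $W$ is transcendental, and let $\Pi$ be the span of the matrices in Theorem B. Put $\ell_a=(1,a,\dots,a^{n-1})$. For $H\ne0$, the function $\ell_aH\ell_a^*$ is a nonzero polynomial of degree at most $2n-2$ in $(\operatorname{Re}a,\operatorname{Im}a)$. It cannot vanish on the whole grid in condition 3.

So the functionals $H\mapsto\ell_aH\ell_a^*$, with $a$ in the grid, span the dual of $\Pi$. Choose $2k$ nodes giving a basis, and complete them to $n$ distinct nodes. For the resulting Vandermonde matrix $g$, the map $\Delta_g$ is injective on $\Pi$. Hence $\operatorname{vol}\mathcal A(gW)=\infty$, and condition 3 fails. ∎

### Proof of Theorem C

We take $\sigma=\frac12\log(1+|z|^2)$, so that $\omega$ is a constant multiple of $\omega_{FS}$. The sets $K_R=V\cap\{|\operatorname{Log}z|<R\}$ are relatively compact in the torus, so they have finite measure.

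**(a)** If $V$ is algebraic, then $\operatorname{vol}\mathcal A(V)<\infty$ and $V$ itself has finite Fubini–Study volume. Conversely, if $\operatorname{vol}\mathcal A(V)<\infty$, the sets $K_R$ show that $F(z)=z$ is thin. Apply Proposition 3.4 and the Bishop–Chow theorem.

**(b)** Put $z_0=1$. For $0\le p\le n$, consider the chart $w=(z_j/z_p)_{j\ne p}$ of $\mathbb P^n$. The map $\lambda\mapsto\lambda^{(p)}=\lambda/z_p$ is a linear isomorphism from affine functions of $z$ to affine functions of $w$.

Let $\Theta$ be the compact space of quadruples $\theta=(p,w,u,P)$, where $0\le p\le n$, $w$ lies in the closed unit polydisc, $u\in(S^1)^n$, and $P\subset\mathbb C^n$ is a complex $k$-dimensional subspace. For $L=(\lambda_1,\dots,\lambda_k)$, define $R_{\theta,L}:P\to\mathbb R^n\times\mathbb R^k$ by
$$R_{\theta,L}(v)=\Big(\big(\operatorname{Re}(u_jv_j)\big)_j,\ \big(\operatorname{Re}\big(\overline{\lambda_a^{(p)}(w)}\;d\lambda_a^{(p)}(v)\big)\big)_a\Big).$$

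The common kernel of the first $n$ components is a totally real subspace of $P$, so it has real dimension at most $k$. By choosing $L$ with all $\lambda_a^{(p)}(w)=1$, we can make the last $k$ components arbitrary real linear forms on $P$. So $R_{\theta,L}$ is injective for some $L$. Hence
$$Y_\theta=\{L:R_{\theta,L}\text{ is not injective}\}$$
is a proper real algebraic set.

Let $\mathcal L$ be the set of tuples in (b) with $\operatorname{vol}\mathcal A(V_L)<\infty$. Suppose that $\mathcal L$ lies in no $Y_\theta$. By compactness, there are $L_1,\dots,L_N\in\mathcal L$ and $c_0>0$ such that, for every $\theta$, some $\nu$ satisfies $|R_{\theta,L_\nu}(v)|\ge c_0|v|$ on $P$.

Let $M$ be the torus minus the zero sets of the entries of the $L_\nu$. The sets $K_R\cap M$ show that the tuples $F_\nu(z)=(z,L_\nu(z))$ are thin on $V\cap M$.

At $z\in V_{\rm reg}\cap M$, choose $p$ with $|z_p|$ maximal. Let $w$ be the corresponding point of the polydisc, let $u_j=|w_j|/w_j$, and let $P$ be the tangent space of $V$ in this chart. For $L=L_\nu$, consider the functions $\log|w_j|$ and $\log|\lambda_a^{(p)}|$. They are linear combinations of the components of $\operatorname{Log}F_\nu$ with coefficients $0,\pm1$. Their differentials on $P$ are the components of $R_{\theta,L_\nu}$ multiplied by $|w_j|^{-1}$ and $|\lambda_a^{(p)}(w)|^{-2}$ respectively.

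On the polydisc these multipliers are bounded below by a positive constant, and $\omega$ is comparable to the Euclidean form. It follows that $\sum_\nu J(\operatorname{Log}F_\nu)\ge c\,\omega^k$, with $c>0$ independent of $z$.

By Proposition 3.4, $V\cap M$ has finite Fubini–Study volume. So does $V$, since $V\setminus M$ has smaller dimension. Hence $V$ is algebraic, a contradiction.

**(c)** Let $\Gamma=\Gamma_2\cap(\mathbb C^*)^2$, with $\Gamma_2$ as in Section 2, and let $V=\Gamma\times(\mathbb C^*)^{k-1}$. For a $(k-1)$-tuple $L$ we have $V_L\subset(\mathbb C^*)^{2k}$. The Jacobian matrix of $\operatorname{Log}$ on $V_L$ is block triangular. One diagonal block is the Jacobian matrix of $\operatorname{Log}$ on $\Gamma$. The other is that of $\operatorname{Log}F$ on the fibre $(\mathbb C^*)^{k-1}$, for a $(2k-2)$-tuple $F$ of affine functions. By Fubini's theorem and Lemma 2.1,
$$\operatorname{mvol}(V_L)\le(2\pi)^{2k-2}\operatorname{mvol}(\Gamma)<\infty.\qquad∎$$

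## 5. Plane curves: the first half of Theorem D

The idea is to attach to $W$ a probability measure on $\mathbb P^1$ that is invariant under the rotations of every exceptional coordinate system.

**Step 1: the measure.** Let $f$ be a reduced entire function defining $W$. Let $f_d$, of degree $d\geq0$, be its lowest nonzero homogeneous part. If $f_d(z)\ne0$, let
$$y_1(z)\le y_2(z)\le\cdots$$
be the logarithms of the moduli of the zeros of $\lambda\mapsto\lambda^{-d}f(\lambda z)$, counted with multiplicity. If the zeros run out, the remaining $y_j(z)$ are $+\infty$. By Hurwitz's theorem, each $y_j:\{f_d\ne0\}\to(-\infty,+\infty]$ is continuous.

The function $v(z)=\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta}z)|\,d\theta$ is psh. For $m>d$ put
$$U_m(z)=\frac1m\inf_{t\in\mathbb R}\big(v(e^tz)-mt\big).$$
The function $(z,\tau)\mapsto v(e^\tau z)-m\operatorname{Re}\tau$ is psh on $\mathbb C^2\times\mathbb C$ and independent of $\operatorname{Im}\tau$. By Kiselman's minimum principle [Ki], its infimum over $\tau$ is psh or identically $-\infty$. So the same holds for $U_m$. Moreover $U_m(\lambda z)=U_m(z)+\log|\lambda|$ for $\lambda\ne0$.

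If $f_d(z)\ne0$, Jensen's formula gives $v(e^tz)=\log|f_d(z)|+td+\sum_j\max(t-y_j(z),0)$. Hence
$$mU_m(z)=\log|f_d(z)|-\sum_{j=1}^{m-d}y_j(z). \tag{6}$$

Suppose $U_m\equiv-\infty$. Then $f$ has at most $m$ zeros on almost every line through $0$. By Crofton's formula, the area of $W\cap\{|z|<R\}$ is at most $m\pi R^2$. So $W$ is algebraic by Stoll's theorem, contrary to assumption.

Thus every $U_m$ is finite almost everywhere. By (6), for almost every $z$ all the $y_j(z)$ are finite, and they tend to $+\infty$.

The psh functions $U_m-\max_{|z|=1}U_m$ are at most $\log|z|$ and have maximum $0$ on the unit sphere. By the compactness theorem for psh functions, a subsequence converges in $L^1_{\rm loc}$ to a psh function $U\not\equiv-\infty$. It satisfies $U(\lambda z)=U(z)+\log|\lambda|$. So on $\mathbb C^2\setminus\{0\}$, the current $\frac1{2\pi}dd^cU$ is the pullback of a probability measure $\mu_W$ on $\mathbb P^1$.

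**Step 2: invariance.** Let $g\in\mathcal E(W)$ and $R_\theta=g^{-1}\operatorname{diag}(e^{i\theta},1)\,g$. Almost every $z$ has the following properties:

* $gz\in(\mathbb C^*)^2$, and $f_d(R_\theta z)\ne0$ for all $\theta$;
* all the $y_j(z)$ are finite;
* the set $S_z=\{y\in\mathbb R:\operatorname{Log}(gz)+(y,y)\in\mathcal A(gW)\}$ has finite length.

The last property follows from Fubini's theorem.

Fix such a $z$. The set $I_j=\{y_j(R_\theta z):\theta\in\mathbb R\}$ is an interval containing $y_j(z)$. It lies in $S_z\cup\{+\infty\}$, because $\operatorname{Log}(g\lambda R_\theta z)=\operatorname{Log}(gz)+\log|\lambda|\,(1,1)$. Since $S_z$ has finite length and $y_j(z)\to\infty$, each $I_j$ is bounded and the lengths of the $I_j$ tend to $0$.

By (6) and Cesàro's lemma, $U_m(R_\theta z)-U_m(z)\to0$. Therefore $U\circ R_\theta=U$ almost everywhere, and $R_\theta$ preserves $\mu_W$.

**Step 3: the matrix $H$.** Let $G$ be the closed group of all $\gamma\in GL_2(\mathbb C)$ with $|\det\gamma|=1$ that preserve $\mu_W$. It contains the group $\{R_\theta\}$ of every $g\in\mathcal E(W)$.

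Suppose $G$ is compact. Then the Haar average $H=\int_G\gamma\gamma^*\,d\gamma$ is positive definite and satisfies $R_\theta HR_\theta^*=H$. So $gHg^*$ commutes with every $\operatorname{diag}(e^{i\theta},1)$, and is diagonal.

Suppose $G$ is not compact. We use Furstenberg's argument [Fu]. Choose $\gamma_j\in G$ such that $\gamma_j/\|\gamma_j\|$ tends to a matrix $A$ of rank one and $\gamma_j[\ker A]$ tends to a point $p\in\mathbb P^1$. For every $x\ne[\ker A]$ we have $\gamma_jx\to[\operatorname{im}A]$. So $\mu_W$ is supported on $\{[\operatorname{im}A],p\}$.

Fix an atom $[\xi]$ of $\mu_W$. Each connected group $\{R_\theta\}$ preserves the finite support of $\mu_W$, so it fixes $[\xi]$. Hence $g\xi$ lies on a coordinate axis for every $g\in\mathcal E(W)$, and we take $H=\xi\xi^*$. ∎

## 6. Plane curves: the second half of Theorem D

Write $Z(F)$ for the zero set of $F$ in $\mathbb C^2$. On $\mathbb R^2$ we use the area-preserving coordinates $s=x_1-x_2$ and $y=x_2$.

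**Lemma 6.1.** *For every $d$ and $\varepsilon>0$ there is a number $\ell$ with the following property. For each nonzero polynomial $F$ of degree at most $d$, there is a set $S\subset\mathbb R$ of length at most $\ell$ such that $\mathcal A(Z(F))\cap\{s\notin S\}$ has area at most $\varepsilon$.*

*Proof.* The positive constants $c,C,D_0$ below depend only on $d$. Write $F=\sum a_\alpha z^\alpha$ with all $a_\alpha\ne0$, and put $m_\alpha(x)=\log|a_\alpha|+\alpha\cdot x$. If the exponents $\alpha$ are collinear, the amoeba is a finite union of lines and there is nothing to prove.

Otherwise, let $\Sigma$ be the set of points where $m_\alpha=m_\beta=m_\gamma$ for some non-collinear exponents $\alpha,\beta,\gamma$. For each line through two exponents, form the sum of the terms of $F$ with exponents on that line. Let $\Lambda$ be the union of the amoebas of these sums. Then $\Sigma$ has at most $C$ points and $\Lambda$ consists of at most $C$ lines.

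Let $F(z)=0$, $x=\operatorname{Log}z$ and $D=\operatorname{dist}(x,\Sigma)$. Let $\alpha,\beta$ index the largest and second largest terms of $F(z)$. Then $0\le m_\alpha(x)-m_\beta(x)\le C$.

Let $\gamma$ be an exponent off the line $\alpha\beta$. The affine map $(m_\alpha-m_\beta,\,m_\alpha-m_\gamma)$ vanishes at a point of $\Sigma$, and its linear part is one of finitely many invertible matrices. So $m_\alpha(x)-m_\gamma(x)\ge cD-C$. Therefore the sum $F_0$ of the terms on the line $\alpha\beta$ satisfies
$$|F_0(z)|\le Ce^{-cD}e^{m_\alpha(x)}.$$

Factor $F_0=az^{\alpha_0}\prod_{i=1}^r(z^\nu-b_i)$, with $\nu\in\mathbb Z^2$ primitive, $b_i\ne0$ and $1\le r\le d$. Since $e^{m_\alpha(x)}\le|az^{\alpha_0}|\prod_i(|z^\nu|+|b_i|)$, we get
$$\prod_{i=1}^r\frac{|z^\nu-b_i|}{|z^\nu|+|b_i|}\le Ce^{-cD}.$$
For $D\ge D_0$, it follows that $\big|\nu\cdot x-\log|b_i|\big|\le Ce^{-cD/d}$ for some $i$. Thus $\operatorname{dist}(x,\Lambda)\le Ce^{-cD/d}$.

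So for $q\ge D_0$, the part of the amoeba with $q\le D<q+1$ has area at most $C(q+1)e^{-cq/d}$. These bounds are summable. Hence the part with $D\ge D_1$ has area at most $\varepsilon$, for some $D_1=D_1(d,\varepsilon)$. Take for $S$ the image under $s$ of the $D_1$-neighbourhood of $\Sigma$. ∎

**Lemma 6.2.** *Let $F$ be a polynomial of degree $d\ge1$ with $F(0)\ne0$, and let $\varepsilon>0$. There is $c_0>0$ such that, for all $|c|<c_0$ and all $g\in GL_2(\mathbb C)$,*
$$\operatorname{vol}\mathcal A(gZ(F+c))\le\operatorname{vol}\mathcal A(gZ(F))+2\varepsilon.$$

*Proof.* Let $0<|c|<|F(0)|$ and $F(z)=-c$. Write $F(\lambda z)=F(0)\prod_i(1-\lambda/\lambda_i)$, with at most $d$ factors, and set $\lambda=1$. Some $i$ satisfies $|1-1/\lambda_i|\le|c/F(0)|^{1/d}$, and $\lambda_iz\in Z(F)$. Hence
$$\mathcal A(gZ(F+c))\subset\mathcal A(gZ(F))+[-\eta,\eta]\cdot(1,1),$$
where $\eta$ is independent of $g$ and tends to $0$ with $c$.

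Each line $s=\text{const}$ meets $\mathcal A(gZ(F))$ in at most $d$ intervals. These are the finite parts of the intervals $I_1,\dots,I_d$ of Section 5, formed with $f=F$. So the length of each such slice grows by at most $2d\eta$ when $F$ is replaced by $F+c$.

Apply Lemma 6.1 to $(F+c)\circ g^{-1}$. The total area grows by at most $2d\eta\ell+\varepsilon$, which is at most $2\varepsilon$ for small $c$. ∎

**Lemma 6.3.** *There are squarefree, pairwise coprime homogeneous polynomials $P_N$ of degree $N$ such that*
$$\sup_{g\in U(2)}\operatorname{vol}\mathcal A\big(gZ(1-P_N)\big)\longrightarrow0\qquad(N\to\infty).$$

*Proof.* Let $P$ be homogeneous of degree $N$, and let $\mu_P$ be the normalized counting measure of its zeros on $\mathbb P^1$. Put $\zeta=z_1/z_2=e^{s+i\theta}$ and $u(\zeta)=\frac1N\log|P(\zeta,1)|$.

On the curve $P=1$ we have $y=-u(\zeta)$. So for all but finitely many $s$, the slice of its amoeba has length at most $\int_0^{2\pi}|\partial_\theta u|\,d\theta$. Moreover
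$$\partial_\theta u(\zeta)=\int_{\mathbb C^*}\kappa(\zeta/a)\,d\mu_P(a)=:(\kappa*\mu_P)(\zeta),\qquad\kappa(\zeta)=\operatorname{Im}\frac1{1-\zeta}.$$
The function $\kappa$ is $O(|\zeta|)$ at $0$, $O(|\zeta|^{-1})$ at $\infty$, and $O(|\zeta-1|^{-1})$ at $1$. So it belongs to $L^1=L^1(\mathbb C^*,ds\,d\theta)$, and
$$\operatorname{vol}\mathcal A(Z(1-P))\le\|\kappa*\mu_P\|_{L^1}. \tag{7}$$

Choose the $P_N$ with simple, pairwise disjoint zeros so that $\mu_{P_N}$ converges weakly to the $U(2)$-invariant probability measure $\mu_0$ on $\mathbb P^1$. Let $g_N\in U(2)$ be arbitrary. Since $U(2)$ is compact, the zero measures $\mu_N=(g_N)_*\mu_{P_N}$ of $P_N\circ g_N^{-1}$ also converge to $\mu_0$.

The map $a\mapsto\kappa(\cdot/a)$ from $\mathbb C^*$ to $L^1$ is bounded and continuous, and $\mu_0$ has no mass at $0$ or $\infty$. Approximating this map by a partition of unity on a large compact set, we obtain $\kappa*\mu_N\to\kappa*\mu_0$ in $L^1$.

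Finally $\kappa*\mu_0=0$, because $\mu_0$ is rotation invariant and $\kappa(\bar\zeta)=-\kappa(\zeta)$. Since the $g_N$ were arbitrary, (7) proves the lemma. ∎

### Construction of the curve

After a linear change of coordinates we may assume that $H=I$ or $H=\operatorname{diag}(0,1)$. For a polynomial $F$ put
$$a(F)=\sup_{g\in\mathcal G_H}\operatorname{vol}\mathcal A(gZ(F)).$$
Then $a(F\tilde F)\le a(F)+a(\tilde F)$. We choose polynomials $F_0$ and $Q_1,Q_2,\dots$ as follows.

* **$H=I$.** Here $\mathcal G_H$ consists of the products $Du$ with $D$ diagonal and $u$ unitary. The factor $D$ only translates the amoeba. Put $F_0=1$ and $Q_j=P_{N_j}$, with $N_1<N_2<\cdots$ chosen by Lemma 6.3 so that $a(1-Q_j)\le2^{-j}$. Replacing $Q_j$ by a nonzero multiple also only translates the amoebas.

* **$H=\operatorname{diag}(0,1)$.** Here $g\in\mathcal G_H$ exactly when one coordinate of $gz$ is a multiple of $z_1$. Put $F_0=1-z_2$ and $Q_j=z_1$. Then $a(F_0)<\infty$ by Lemma 2.1. The lines $z_1=\text{const}$ have amoebas of area zero in all these coordinate systems.

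In both cases $a(F_0)<\infty$, and $a(1-\delta Q_j)\le2^{-j}$ for all $\delta\ne0$. Define inductively
$$F_j=F_{j-1}\,(1-\delta_jQ_j)+c_j,$$
choosing first $\delta_j\ne0$ small and then $c_j$ small. By Lemma 6.2 we can arrange that $F_j(0)\ne0$ and $a(F_j)\le a(F_{j-1})+2^{1-j}$. Thus
$$a(F_j)\le a(F_0)+2\quad\text{for all }j. \tag{8}$$

By avoiding finitely many values of $c_j$, we can also arrange that $dF_j\ne0$ on $Z(F_j)$ and that $Z(F_j)$ is connected.

* In the first case, a polynomial has only finitely many critical values, and the top homogeneous part of $F_j$ is squarefree. So the projective closure of $Z(F_j)$ is smooth, hence irreducible.
* In the second case, $F_j=A_j(z_1)-z_2B_j(z_1)$, with $A_j,B_j$ coprime for all but finitely many $c_j$. So $Z(F_j)$ is the graph of a rational function.

In both cases $\deg F_j\ge j$.

Consider the following property of an entire function $f$:

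> $(\mathrm P_j)$ The set $Z(f)\cap\{|z|\le j\}$ contains no critical point of $f$ and lies in one connected component of $Z(f)$. Moreover, $f$ has at least $j$ isolated zeros on some complex line.

This property holds for all $f$ in a neighbourhood of $F_j$ in $\mathcal O(\mathbb C^2)$. To see this, choose a compact connected subsurface of $Z(F_j)$ whose interior contains $Z(F_j)\cap\{|z|\le j\}$. For $f$ near $F_j$, the implicit function theorem gives a normal graph over this subsurface that lies in $Z(f)$ and contains $Z(f)\cap\{|z|\le j\}$. The last condition follows from Hurwitz's theorem on a generic line.

The space $\mathcal O(\mathbb C^2)$ is completely metrizable, and $F_j$ can be taken arbitrarily close to $F_{j-1}$. So during the induction we can choose nested closed balls centred at the $F_j$, with radii tending to $0$, such that $(\mathrm P_j)$ holds on the $j$-th ball. The limit $f=\lim F_j$ satisfies every $(\mathrm P_j)$. Hence $W=Z(f)$ is smooth and connected. It is transcendental, because an algebraic curve has a bounded number of isolated intersections with lines.

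Fix $g\in\mathcal G_H$. By Sard's theorem, almost every $x\in\mathcal A(gW)$ equals $\operatorname{Log}(gz)$ for a point $z\in W$ at which the map $(f,\operatorname{Log}\circ g)$, with values in $\mathbb C\times\mathbb R^2$, has invertible differential. Since $F_j\to f$ in $C^1_{\rm loc}$, such an $x$ belongs to $\mathcal A(gZ(F_j))$ for all large $j$. By Fatou's lemma and (8),
$$\operatorname{vol}\mathcal A(gW)\le a(F_0)+2.$$
Thus $\mathcal G_H\subset\mathcal E(W)$.

By Section 5, $\mathcal E(W)\subset\mathcal G_{H'}$ for some nonzero positive semidefinite $H'$. It remains to see that $\mathcal G_H\subset\mathcal G_{H'}$ forces $H'$ to be a multiple of $H$. If $H=I$, then $H'$ is diagonal in every unitary basis, so it is scalar. If $H=\operatorname{diag}(0,1)$, the matrices $\left(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right)\in\mathcal G_H$ give $tH'_{11}+H'_{21}=0$ for all $t\in\mathbb C$, so $H'_{11}=H'_{21}=0$. In both cases $\mathcal E(W)=\mathcal G_H$. ∎

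## References

Statement numbers in [MN2] and [MNN] refer to the arXiv versions.

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

[Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964).

[Br] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991).

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[Fu] H. Furstenberg, *A note on Borel's density theorem*, Proc. Amer. Math. Soc. 55 (1976).

[Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978).

[MN1] F. Madani, M. Nisse, *On the volume of complex amoebas*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1101.4693.

[MN2] F. Madani, M. Nisse, *Analytic varieties with finite volume amoebas are algebraic*, J. Reine Angew. Math. 706 (2015); arXiv:1108.1444.

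[MNN] F. Madani, L. Nisse, M. Nisse, *A tropical characterization of complex analytic varieties to be algebraic*, arXiv:1407.6459.

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[Mi] G. Mikhalkin, *Amoebas of half-dimensional varieties*, arXiv:1412.4658.

[N1] M. Nisse, *From logarithmic limit sets to algebraicity*, arXiv:2606.22420.

[N2] M. Nisse, *The topology of the amoeba map and maximal volume*, arXiv:2611.02496.

[PR] M. Passare, H. Rullgård, *Amoebas, Monge–Ampère measures, and triangulations of the Newton polytope*, Duke Math. J. 121 (2004).

[Se] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018); arXiv:1705.00331.

[St] W. Stoll, *The growth of the area of a transcendental analytic set I, II*, Math. Ann. 156 (1964).
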